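\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tM}{\widetilde M}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\pagestyle{plain}
\title{Convexity of Lefschetz cones and Hamiltonian circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every compact K\"ahler manifold, the connected component of the set of Lefschetz $(1,1)$-classes that contains the K\"ahler cone is convex. We deduce this from a Brunn--Minkowski inequality in each cohomological degree, valid in any module with the Hodge--Riemann relations. We then turn to Karshon's question of whether a Hamiltonian circle action with isolated fixed points forces the hard Lefschetz property. We do not settle that question. We restate it as a positivity condition, and show that a blow-up satisfies the condition exactly when the manifold and the center do. In particular, the answer is yes for every eight-dimensional action that is equivariantly birational to a K\"ahler one.
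\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact connected K\"ahler manifold of complex dimension $n$. A class $a\in H^{1,1}(X;\R)$ is {\bf Lefschetz} if $a^{n-k}:H^k(X)\to H^{2n-k}(X)$ is an isomorphism for all $k\le n$. These classes form the complement of a real algebraic hypersurface. The {\bf Lefschetz cone} of $X$ is the connected component of this complement that contains the K\"ahler cone. The Hodge--Riemann relations hold throughout it, and it is often larger than the K\"ahler cone. Is it convex?

For surfaces it is, by the Hodge index theorem. In 1959, L.~G\aa rding \cite{Garding} extended the convexity of the light cone to hyperbolic polynomials. However, the volume polynomial $a\mapsto\int_Xa^n$ need not be hyperbolic. P.~M.~H.~Wilson \cite{Wilson} proved convexity for the components of the positive index cone of a cubic form, which concerns the even cohomology of a threefold. The analogous statement for quartic forms is false (Example~\ref{ex:quartic}), so in higher dimension the Hodge index theorem cannot suffice.

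In 2008, E.~Cattani \cite{Cattani} showed that the Hodge--Riemann relations on a \emph{convex} cone imply their mixed versions on that cone. His setting is that of abstract Lefschetz modules, as studied by E.~Looijenga--V.~Lunts \cite{LL}. Such modules also arise from
\begin{enumerate}
\item[(I)] polytopes, in work of P.~McMullen \cite{McMullen} and K.~Karu \cite{Karu};
\item[(II)] Coxeter groups, in work of B.~Elias--G.~Williamson \cite{EW}; and
\item[(III)] matroids, in work of K.~Adiprasito--J.~Huh--E.~Katz \cite{AHK}.
\end{enumerate}

There is a symplectic side to the story. In 2005, Y.~Karshon asked whether a closed symplectic manifold with a Hamiltonian circle action with isolated fixed points has the hard Lefschetz property. S.~Tolman asked whether its even Betti numbers are at least unimodal \cite[Problems~4.2 and~4.3]{BIRS}. Unimodality is known in dimension eight (Y.~Cho--M.~K.~Kim \cite{CK}) and ten (Y.~Cho \cite{Cho10}); see \cite{Cho10} for further results. Without an action, hard Lefschetz can be lost by deforming a K\"ahler form \cite{ChoHL}. Its behavior under small blow-ups was studied by D.~McDuff \cite{McDuff} and G.~Cavalcanti \cite{Cavalcanti}.

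This paper answers the convexity question in every dimension, and applies the method to Karshon's question. We obtain:
\begin{itemize}
\item convexity of the Lefschetz cone, for K\"ahler manifolds and for abstract modules such as (I)--(III) (Theorem~\ref{thm:cone}(I) and Corollary~\ref{cor:kahler});
\item a Brunn--Minkowski inequality for the determinants of the Lefschetz maps (Theorem~\ref{thm:cone}(II));
\item a positivity condition on circle actions whose validity in general is equivalent to a positive answer to Karshon's question (Corollary~\ref{cor:equiv}); and
\item the exact behavior of this condition under blow-ups and blow-downs of any size (Theorem~\ref{thm:blowup}), with a consequence in dimension eight (Corollary~\ref{cor:eight}).
\end{itemize}

The ideas behind the main tools are classical. Our Hessian identity is a finite-dimensional form of P.~Griffiths' curvature formula for Hodge bundles \cite{Griffiths}; compare T.~Trenner--P.~M.~H.~Wilson \cite{TW} for threefolds. The passage to convexity is in the spirit of Bochner's tube theorem. The proof of Theorem~\ref{thm:strong}(II) is an elementary replacement for a part of W.~Schmid's ${\sf SL}_2$-orbit theorem \cite{Schmid}.

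The questions of Karshon and Tolman remain open in general. Our results show that a counterexample cannot be built from K\"ahler actions by deformations, blow-ups and blow-downs, even if the centers are built in the same way.

\section{Background}\label{sec:background}

\subsection{Lefschetz modules}
Let $W=W^0\oplus\cdots\oplus W^d$ be a finite-dimensional complex vector space. Suppose it has a nondegenerate Hermitian form $\langle\ ,\ \rangle$ with $W^i\perp W^j$ unless $i+j=d$. Let $\fa$ be a finite-dimensional real vector space acting linearly on $W$ by commuting self-adjoint operators of degree one. For $a\in\fa$ and $k\le d/2$, put
\[Q^a_k(x,y)=\langle a^{d-2k}x,y\rangle\quad(x,y\in W^k),\qquad D_k(a)=|\det Q_k^a|,\]
where the determinant is taken in a fixed basis. The element $a$ is {\bf Lefschetz} if all $D_k(a)\neq0$. It is {\bf Hodge--Riemann} if, in addition, $(-1)^kQ_k^a$ is positive definite on $P^k=W^k\cap\ker a^{d-2k+1}$ for all $k\le d/2$.

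For Lefschetz $a$, the Lefschetz decomposition writes $W$ as an orthogonal sum of {\bf strings}. A string has a basis $x,ax,\ldots,a^mx$ with $x\in P^j$, $m=d-2j$ and $\langle a^mx,x\rangle=\pm1$. The Hodge--Riemann condition says that this sign is $(-1)^j$. Equivalently,
\begin{equation}\label{eq:sig}
\operatorname{signature}Q_k^a=\sum_{j\le k}(-1)^j(\dim W^j-\dim W^{j-1})\qquad(k\le d/2).
\end{equation}
So the Hodge--Riemann elements form a union of connected components of the set of Lefschetz elements. We call these components the {\bf Lefschetz cones} of $W$.

For $X$ as in the introduction and $0\le s\le n$, take
\[W_s^k=H^{k+s,k}(X),\quad d=n-s,\quad \langle x,y\rangle=i^{s^2}\int_Xx\wedge\bar y,\quad \fa=H^{1,1}(X;\R).\]
A class is Lefschetz on $X$ if and only if it is Lefschetz on each $W_s$. K\"ahler classes are Hodge--Riemann on each $W_s$.

\subsection{Circle actions}
A {\bf circle space} is a closed connected symplectic manifold $(M^{2n},\omega)$ with a Hamiltonian action of $S^1=\R/\mathbb Z$ whose fixed set $\mathcal S$ is finite. Near $p\in\mathcal S$ the moment map is $H=H(p)+\pi\sum w_i|z_i|^2$, where the $w_i$ are the weights at $p$. Let $\kappa(p)$ be the number of positive weights and let $e_p=\prod_i(-w_i)$. Thus $e_p$ has sign $(-1)^{\kappa(p)}$.

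Restrict equivariant classes to $\mathcal S$, and set a suitably signed generator of $H^2(BS^1)$ equal to $1$. We use the following standard facts \cite{AB,Kirwan,GT}.
\begin{enumerate}
\item[(K1)] This identifies $H^{2k}_{S^1}(M;\R)$ with a subspace $F_k\subseteq\R^{\mathcal S}$. We have $F_kF_l\subseteq F_{k+l}$ and $F_n=\R^{\mathcal S}$. The associated graded ring is $H^*(M;\R)$, and $H\in F_1$ represents $[\omega]$.
\item[(K2)] For $f\in F_n$, the sum $\sum_pf(p)/e_p$ is the integral of the class of $f$ in $H^{2n}(M)$. In particular, it vanishes for $f\in F_{n-1}$.
\item[(K3)] There are $\varphi_p\in F_{\kappa(p)}$ with $\varphi_p(p)=1$, and with $\varphi_p(q)=0$ whenever $q\ne p$ and $H(q)\ge H(p)$. Those with $\kappa(p)\le k$ form a basis of $F_k$.
\end{enumerate}
We call $(\varphi_p)$ a {\bf Morse basis} for $H$.

\section{Convexity of Lefschetz cones}\label{sec:convex}

Both settings of Section~\ref{sec:background} are cases of the following one. Let $A$ be a finite-dimensional complex vector space with a nondegenerate Hermitian form and a filtration
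\[0=F_{-1}\subseteq F_0\subseteq\cdots\subseteq F_d=A.\]
Let $\fa$ act by commuting self-adjoint operators with $\fa F_k\subseteq F_{k+1}$, where $F_{d+1}=A$. For $a\in\fa$, put
\[\langle x,y\rangle_a=\langle e^ax,y\rangle.\]
Let $\tau_k(a)$ be the absolute value of the determinant of this form on $F_k$, in a fixed basis.

\begin{definition}
An element $a$ is {\bf admissible} if, for all $k$, we have $\tau_k(a)\ne0$ and $(-1)^k\langle\ ,\ \rangle_a$ is positive definite on
\[E_k=\{x\in F_k\mid\langle x,F_{k-1}\rangle_a=0\}.\]
The set of admissible elements is denoted $\Omega$.
\end{definition}

Admissibility prescribes the signature on each $F_k$. Hence $\Omega$ is open and closed in the set where $\tau_0\cdots\tau_d\ne0$. We apply the same word to a Gram matrix in a basis whose vectors have assigned degrees; then $F_k$ is the span of the vectors of degree at most $k$.

\begin{theorem}\label{thm:main}
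\begin{itemize}
\item[(I)] Each $\log\tau_k$ has negative semidefinite Hessian on $\Omega$.
\item[(II)] Each connected component of $\Omega$ is convex.
\end{itemize}
\end{theorem}
\begin{proof}
Fix $a\in\Omega$ and $b\in\fa$. Then $A=\bigoplus E_k$, and we give $E_k$ the inner product $(-1)^k\langle\ ,\ \rangle_a$. Since $b$ commutes with $a$, it is self-adjoint for $\langle\ ,\ \rangle_a$. As $bF_k\subseteq F_{k+1}$, it is therefore block tridiagonal. Its blocks are
\[\alpha_k=\alpha_k^*:E_k\to E_k,\qquad\beta_k:E_k\to E_{k+1},\qquad-\beta_k^*:E_{k+1}\to E_k,\]
with $\beta_d=0$. The minus sign appears because the form has opposite signs on $E_k$ and $E_{k+1}$.

Let $G(t)$ be the Gram matrix of $\langle\ ,\ \rangle_{a+tb}$ on $F_k$. Let $\Pi$ be the projection onto $F_k=E_0\oplus\cdots\oplus E_k$ along the other summands. At $t=0$, the matrices $G^{-1}G'$ and $G^{-1}G''$ represent $\Pi b\Pi$ and $\Pi b^2\Pi$. Thus
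\begin{align}
\partial_b\log\tau_k&=\tr(\Pi b\Pi)=\sum_{j\le k}\tr\alpha_j,\label{eq:first}\\
\partial_b^2\log\tau_k&=\tr(\Pi b^2\Pi)-\tr\big((\Pi b\Pi)^2\big)=\tr\big(\Pi b(1-\Pi)b\Pi\big)=-\|\beta_k\|^2,\label{eq:second}
\end{align}
where $\|\cdot\|$ is the Hilbert--Schmidt norm. This proves (I).

For (II), let $U$ be a component and let $\tau=\tau_0\cdots\tau_d$. Let $Z\subseteq U\times U$ be the set of pairs joined by a segment in $U$. It is open and contains the diagonal. By (I), on any such segment $\tau$ is at least the smaller of its two end values. This bound passes to limits. So if $(a,a')\in U\times U$ lies in the closure of $Z$, then $\tau$ has no zero on $[a,a']$, whence $(a,a')\in Z$. Since $U\times U$ is connected, $Z=U\times U$.
\end{proof}

To return to graded modules we need one determinant. By convention, $1/s!=0$ for $s<0$.

\begin{lemma}\label{lem:hankel}
The form with matrix $\big(1/(m-i-j)!\big)_{0\le i,j\le m}$ can be diagonalized by adding to each basis vector a combination of the earlier ones. The $i$-th diagonal entry then has sign $(-1)^i$.
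\end{lemma}
\begin{proof}
Consider the leading minor with indices $0,\ldots,l$, and multiply row $i$ by $(m-i)!$. Entry $(i,j)$ becomes the falling factorial of degree $j$ evaluated at $m-i$. By Vandermonde's formula, the minor equals $(-1)^{l(l+1)/2}\prod_{i=0}^l i!/(m-i)!$. Now apply Gram--Schmidt.
\end{proof}

\begin{proposition}\label{prop:graded}
Let $A=W$ and $F_k=W^0\oplus\cdots\oplus W^k$. Then $a$ is admissible if and only if it is Hodge--Riemann. For such $a$ and $k\le d/2$,
\[\tau_k(a)=c_kD_0(a)\cdots D_k(a),\]
where $c_k>0$ does not depend on $a$.
\end{proposition}
\begin{proof}
Suppose $x\in W^k$, $k\le d/2$ and $a^{d-2k}x=0$. Then $\langle x,F_k\rangle_a=0$ for degree reasons. So admissible elements are Lefschetz.

Let $a$ be Lefschetz. Its strings are orthogonal for $\langle\ ,\ \rangle_a$. On the string of $x\in P^j$, this form is $\langle a^mx,x\rangle$ times the form of Lemma~\ref{lem:hankel}. The string therefore contributes to $E_{j+i}$ one vector, of sign $(-1)^i\langle a^mx,x\rangle$. This proves the equivalence.

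In the basis given by the strings, each $Q_j^a$ is diagonal with entries $\pm1$. In that basis, the absolute value of the determinant of $\langle\ ,\ \rangle_a$ on $F_k$ is a number $c_k$ depending only on the $\dim W^j$. Returning to the fixed basis of $W^j$ multiplies $D_j$ and $\tau_k$ by the same factor, for each $j\le k$.
\end{proof}

Let $N_k=\sum_{j\le k}(d-2j)\dim W^j$.

\begin{theorem}\label{thm:cone}
Let $\mathcal C$ be a Lefschetz cone of $W$.
\begin{itemize}
\item[(I)] $\mathcal C$ is a convex cone.
\item[(II)] Suppose $k\le d/2$ and $N_k>0$, and put $V_k=(D_0\cdots D_k)^{1/N_k}$. Then
\[V_k(a+b)\ge V_k(a)+V_k(b)\qquad\text{for all }a,b\in\mathcal C.\]
\end{itemize}
\end{theorem}
\begin{proof}
The set $\mathcal C$ is stable under positive scaling. By Proposition~\ref{prop:graded} it is a component of $\Omega$. So Theorem~\ref{thm:main} gives (I), and shows that $V_k$ is log-concave on $\mathcal C$. Moreover, $V_k$ is homogeneous of degree one. It thus equals $1$ at $a/V_k(a)$ and at $b/V_k(b)$, and so is at least $1$ at their convex combination $(a+b)/(V_k(a)+V_k(b))$.
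\end{proof}

For K\"ahler classes, $W=W_0$ and $k=0$, part (II) is the usual Brunn--Minkowski inequality for $(\int_Xa^n)^{1/n}$.

\begin{corollary}\label{cor:kahler}
The Lefschetz cone of every compact K\"ahler manifold is convex.
\end{corollary}
\begin{proof}
Let $\mathcal C_s$ be the Lefschetz cone of $W_s$ that contains the K\"ahler cone. Then $\bigcap_s\mathcal C_s$ contains the Lefschetz cone of $X$. It is convex and consists of Lefschetz classes, so the two sets are equal.
\end{proof}

\begin{corollary}
Let $(J_t)_{0\le t\le1}$ be a smooth family of complex structures on a closed manifold, each admitting a K\"ahler metric and having $h^{2,0}=0$. If $a$ is K\"ahler for $J_0$ and $b$ is K\"ahler for $J_1$, then $a+b$ is Lefschetz, and $a,b$ satisfy the inequalities of Theorem~\ref{thm:cone}(II).
\end{corollary}
\begin{proof}
Here $\fa=H^2(X;\R)$, and the set of Lefschetz classes does not depend on $t$. By Kodaira--Spencer stability \cite{KS}, a K\"ahler form for $J_t$ extends to a continuous family of K\"ahler forms for nearby parameters. So the Lefschetz cone is locally constant in $t$, and it contains both $a$ and $b$.
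\end{proof}

\begin{example}
Blow up $m\ge2$ points of $\PP^n$, where $n\ge3$, and write $a=th-\sum x_i[E_i]$. Then $D_0=|t^n-\sum x_i^n|$, and $D_k=|tx_1\cdots x_m|^{n-2k}$ for $k\ge1$. The Lefschetz cone is given by $x_i>0$ and $t>(\sum x_i^n)^{1/n}$. Its convexity is Minkowski's inequality. The K\"ahler cone is smaller, since there $t>x_1+x_2$.\qed
\end{example}

\begin{example}\label{ex:quartic}
Consider the set where the quartic
\[t^4-x^4-z^4-v^4-y^2(x^2+z^2-v^2)\]
is positive and has Hessian of signature $(1,4)$. Fix $t=2$, $v=1$, $y=0$, and let $0<x,z\le1$. The Hessian is diagonal, and the conditions reduce to $x^2+z^2>1$. The points $(x,z)=(1,\frac1{10})$ and $(\frac1{10},1)$ are joined within the set through $(1,1)$, but their midpoint is not in it. So the components of this set need not be convex.\qed
\end{example}

\section{Moment maps}\label{sec:moment}

Let $M^{2n}$ be a circle space. We apply Section~\ref{sec:convex} to $A=\C^{\mathcal S}$, with $d=n$ and the complexification of the filtration in (K1). The real space $\fa=F_1$ acts by multiplication, and
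\[\langle f,g\rangle_a=\sum_{p\in\mathcal S}\frac{e^{a(p)}f(p)\overline{g(p)}}{e_p}.\]

\begin{definition}
$M$ is {\bf strongly Hodge--Riemann} if $rH\in\Omega$ for all $r>0$.
\end{definition}

Adding a constant to $H$ does not affect this condition. For large $r$ it is automatic:

\begin{lemma}\label{lem:far}
Fix a Morse basis. There is a constant $C$ such that $\Omega$ contains the convex set
\[\{a\in F_1\mid a(p)-a(q)\ge C\text{ whenever }q\ne p\text{ and }\varphi_p(q)\ne0\}.\]
\end{lemma}
\begin{proof}
As $C\to\infty$, the functions $e^{(a-a(p))/2}\varphi_p$ tend to the indicator functions of the points $p$, uniformly for $a$ in this set. So the Gram matrix of $\langle\ ,\ \rangle_a$ in the basis $e^{-a(p)/2}\varphi_p$ tends to $\operatorname{diag}(1/e_p)$. This matrix is admissible, because $\varphi_p$ has degree $\kappa(p)$ and $e_p$ has sign $(-1)^{\kappa(p)}$.
\end{proof}

The set in the lemma contains $rH$ for $r\gg0$. Let $\Omega_M$ be the component of $\Omega$ containing it. We will also use the following observation several times.

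\begin{lemma}\label{lem:limit}
Let $g\not\equiv0$ be real analytic on an open interval. Suppose $\log|g|$ is a pointwise limit of functions which, on each compact subinterval, are eventually finite and concave. Then $g$ has no zeros.
\end{lemma}
\begin{proof}
Any $r$ lies between two points $r_1,r_2$ where $g\neq0$. Concavity gives $|g(r)|\ge\min(|g(r_1)|,|g(r_2)|)$ in the limit.
\end{proof}

Normalize $H\ge0$. For $N\ge n$ and $R>0$, let
\[Y_{N,R}=\{(x,z)\in M\times\C^{N+1}\mid\pi|z|^2=H(x)+R\}/S^1\]
be the symplectic quotient, where $S^1$ acts on $\C^{N+1}$ with weight $-1$. It is a bundle over $\PP^N$ with fiber $M$.

\begin{theorem}\label{thm:strong}
\begin{itemize}
\item[(I)] $M$ is strongly Hodge--Riemann if and only if $0\in\overline{\Omega_M}$. This property is constant along any path of invariant symplectic forms.
\item[(II)] If $M$ is strongly Hodge--Riemann, then $[\omega]$ satisfies hard Lefschetz and the Hodge--Riemann relations on $H^*(M)$.
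\item[(III)] If every $Y_{N,R}$ has the hard Lefschetz property, then $M$ is strongly Hodge--Riemann. This holds if $\omega$ is K\"ahler for an invariant complex structure.
\end{itemize}
\end{theorem}
\begin{proof}
(I): The set $\Omega_M$ is open and convex, and contains $rH$ for $r\gg0$. So it contains the whole open ray exactly when $0$ lies in its closure. Along a path of invariant forms the action stays Hamiltonian, since $H^1(M;\R)=0$. The filtration and the numbers $e_p$ do not change, and the moment map varies continuously. If $H'$ is close to $H$, then for $r\gg0$ the element $rH'$ lies in the set of Lemma~\ref{lem:far} attached to $H$. Hence $\Omega_M$ is locally constant along the path.

(II): Assume $n\ge1$. Choose a real basis $(f_i)$ adapted to the filtration, with $f_i$ of degree $k_i$. Expand $e^{rH}$ and apply (K2). This shows that $r^{k_i+k_j-n}\langle f_i,f_j\rangle_{rH}$ is analytic at $r=0$, with value $\int_Me^{[\omega]}[f_i][f_j]$. Therefore
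\[\tau_k(rH)=r^{N_k}|g_k(r)|,\qquad N_k=\sum_{j\le k}(n-2j)b_{2j}(M),\]
where $g_k\not\equiv0$ is analytic. The number $|g_k(0)|$ is $\tau_k([\omega])$ for the graded module $H^*(M;\C)$. Let $m_k\ge0$ be the order of $g_k$ at $0$.

\begin{claim}
$m_k=0$ for all $k$.
\end{claim}
\noindent\emph{Proof of Claim:}
We have $N_n=0$ by Poincar\'e duality, and $\log\tau_n(rH)$ is affine in $r$. So $m_n=0$. Put
\[\Psi(r)=\sum_{k<n}\log\tau_k(rH)-\frac n2\log\tau_n(rH),\qquad\sigma=\sum_j\Big(\frac n2-j\Big)^2b_{2j}(M)>0.\]
Take $a=rH$ and $b=H$ in the proof of Theorem~\ref{thm:main}. Then \eqref{eq:first}, \eqref{eq:second} and the block form of $b$ give
\[\Psi'=\sum_j\Big(\frac n2-j\Big)\tr\alpha_j,\qquad\Psi''=-\sum_j\|\beta_j\|^2,\]
\[\sum_pH(p)^2=\tr b^2=\sum_j\|\alpha_j\|^2-2\sum_j\|\beta_j\|^2.\]
Since $\dim E_j=b_{2j}(M)$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS}
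(\Psi')^2\le\sigma\sum_j\|\alpha_j\|^2=\sigma\Big(\sum_pH(p)^2-2\Psi''\Big).
\end{equation}
Near $0$, the function $\Psi$ is $K\log r$ plus an analytic function, where
\[K=\sum_{k<n}(N_k+m_k)=\sum_j(n-j)(n-2j)b_{2j}(M)+\sum_{k<n}m_k=2\sigma+\sum_{k<n}m_k.\]
The last equality uses $N_n=0$. Multiply \eqref{eq:CS} by $r^2$ and let $r\to0$. We get $K^2\le2\sigma K$, so $K\le2\sigma$.\qed

By the claim, the rescaled Gram matrices stay nondegenerate on each $F_k$ at $r=0$. They are admissible for $r>0$, hence also at $r=0$. Now apply Proposition~\ref{prop:graded}.

(III): For $k\le N$ we have $H^{2k}(Y_{N,R};\R)=H^{2k}_{S^1}(M;\R)=F_k$, where $F_k=F_n$ for $k\ge n$. The class of the reduced form is $H+R$. Write $R=N/r$ and rescale this class to $a_r=1+rH/N$, which is affine in $r$. Integrating over the fiber by localization, and then over $\PP^N$, gives
\[Q_k^{a_r}(f,g)=\sum_p\Big(1+\frac{rH(p)}N\Big)^{n+N-2k}\frac{f(p)\overline{g(p)}}{e_p}.\]
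For fixed $k$ and $r$, this tends to $\langle f,g\rangle_{rH}$ as $N\to\infty$.

Fix $r_1$ with $r_1H\in\Omega$. For large $N$, the class $a_{r_1}$ then satisfies \eqref{eq:sig} for $k\le n$. It does so for $k>n$ as well, since those forms are diagonal with the same signs as for $k=n$. By hypothesis $a_r$ is Lefschetz for all $r>0$, so all these classes lie in one Lefschetz cone. By Theorem~\ref{thm:cone}(II), $\sum_{k\le n}\log D_k(a_r)$ is concave in $r>0$. Its limit is $\sum_{k\le n}\log\tau_k(rH)$. By Lemma~\ref{lem:limit} no $\tau_k(rH)$ vanishes, so the whole ray is admissible.

Finally, if $M$ is inv ariantly K\"ahler, then $Y_{N,R}$ is a K\"ahler quotient.
\end{proof}

\begin{corollary}\label{cor:equiv}
Every circle space has the hard Lefschetz property if and only if every circle space is strongly Hodge--Riemann.
\end{corollary}
\begin{proof}
The action on $M$ and the coordinate rotations of $\C^{N+1}$ give a Hamiltonian torus action on $Y_{N,R}$ with finitely many fixed points. A generic subcircle makes $Y_{N,R}$ a circle space. Apply parts (II) and (III) of Theorem~\ref{thm:strong}.
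\end{proof}

\section{Blow-ups and blow-downs}\label{sec:blowup}

Let $Z\subset M$ be a closed connected invariant symplectic submanifold of codimension $2c\ge4$. Let $\tM$ be an equivariant symplectic blow-up of $M$ along $Z$. We assume that $\tM$ has isolated fixed points. This means that at each fixed point $p\in Z$, the normal weights $w_1,\ldots,w_c$ are distinct. They are nonzero since $p$ is isolated.

There are $c$ fixed points $p_1,\ldots,p_c$ of $\tM$ over $p$. The weights at $p_l$ are those of $T_pZ$, together with $w_l$ and the differences $w_{l'}-w_l$ for $l'\neq l$. Let $\zeta$ be the function with $\zeta(p_l)=w_l$ that vanishes at the fixed points not lying over $Z$. The blow-up of size $\epsilon$ has moment map $H+\epsilon\zeta$. The blow-up formula for cohomology \cite{McDuff} and (K1) give
\begin{equation}\label{eq:blowup}
F_k(\tM)=F_k(M)\oplus\bigoplus_{j=1}^{c-1}\zeta^jF_{k-j}(Z).
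\end{equation}

\begin{theorem}\label{thm:blowup}
$\tM$ is strongly Hodge--Riemann if and only if both $M$ and $Z$ are.
\end{theorem}
\begin{proof}
Choose Morse bases $(\varphi_p)$ for $M$ and $(\psi_p)$ for $Z$. For $r,\delta>0$, let $G(r,\delta)$ be the Gram matrix of $\langle\ ,\ \rangle_{rH+\delta\zeta}$ in the basis
\[e^{-rH(p)/2}\varphi_p,\qquad\delta^{j-c/2}e^{-rH(p)/2}\zeta^j\psi_p\quad(1\le j\le c-1).\]
This basis is adapted to the filtration, by \eqref{eq:blowup}. Let $\Delta(r,\delta)$ be the product over $k$ of the minors of $G$ on the vectors of degree at most $k$. Then $\log|\Delta|$ differs from $\sum_k\log\tau_k(rH+\delta\zeta)$ by an affine function of $r$ and $\log\delta$.

\begin{claim}\label{cl:zero}
$G$ extends continuously to $(0,\infty]\times[0,\infty)$. For finite $r$, the matrix $G(r,0)$ is admissible if and only if $rH$ is admissible for both $M$ and $Z$. Also, $G(\infty,0)$ is admissible.
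\end{claim}
\noindent\emph{Proof of Claim:}
Let $e_p^Z$ be the analogue of $e_p$ for $Z$. The points over $p\in Z$ contribute
\[\frac{e^{rH(p)}f(p)\overline{g(p)}}{e^Z_p}\,I_{i+j}(\delta),\qquad\text{where}\quad I_m(\delta)=-\sum_{l=1}^c\frac{w_l^{m-1}e^{\delta w_l}}{\prod_{l'\ne l}(w_l-w_{l'})},\]
to $\langle\zeta^if,\zeta^jg\rangle_{rH+\delta\zeta}$. By Lagrange interpolation, $I_0(0)=1/\prod_l(-w_l)$, and
\[I_m(\delta)=-\frac{\delta^{c-m}}{(c-m)!}+O(\delta^{c-m+1})\qquad(1\le m\le c).\]
It follows that each entry of $G$ is a finite sum of terms $e^{-\lambda r}h(\delta)$, with $\lambda\ge0$ and $h$ continuous on $[0,\infty)$. This gives the extension.

The entries pairing $\varphi_p$ with $\zeta^j\psi_q$ are $O(\delta^{c/2})$. So $G(r,0)$ is an orthogonal sum of two forms. The first is $\langle\ ,\ \rangle_{rH}$ for $M$. The second is the tensor product of $\langle\ ,\ \rangle_{rH}$ for $Z$ with the matrix
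\[\big(-1/(c-i-j)!\big)_{1\le i,j\le c-1}.\]
Diagonalize this matrix by Lemma~\ref{lem:hankel}, with $m=c-2$. The change of basis preserves \eqref{eq:blowup}. The second form becomes a sum of $c-1$ copies of the form for $Z$. The $j$-th copy has its degrees raised by $j$ and is scaled by a number of sign $(-1)^j$. This proves the assertion for finite $r$. At $r=\infty$ the forms for $M$ and $Z$ are $\operatorname{diag}(1/e_p)$ and $\operatorname{diag}(1/e^Z_p)$, which are admissible.\qed

\begin{claim}\label{cl:infty}
$G(\infty,\delta)$ is admissible for all $\delta\ge0$.
\end{claim}
\noindent\emph{Proof of Claim:}
This matrix is block diagonal, with one block for each fixed point $p$ of $M$. For $p\notin Z$ the block is $1/e_p$. For $p\in Z$ it depends only on $\delta$ and $w_1,\ldots,w_c$, apart from the factor $1/e_p^Z$ and a shift in degree of the matching parity. It therefore suffices to treat the case where $M=\PP^c$ has weights $0,w_1,\ldots,w_c$, and $Z$ is the first coordinate point.

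In that case, there is $\epsilon_0>0$ such that $rH+\delta\zeta$ is the moment map of an invariant K\"ahler form whenever $0<\delta<\epsilon_0r$. These elements are admissible by Theorem~\ref{thm:strong}(III). By Theorem~\ref{thm:main}(I), there is a constant $s$ such that $\log|\delta^s\Delta(r,\delta)|$ is concave in $\delta\in(0,\epsilon_0r)$. Let $r\to\infty$. The function $\Delta(\infty,\delta)$ is analytic for $\delta>0$, and is nonzero near $0$ by Claim~\ref{cl:zero}. By Lemma~\ref{lem:limit} it has no zeros, so admissibility persists from $\delta=0$.\qed

\begin{claim}\label{cl:strip}
There are $R,\delta_0>0$ such that $rH+\delta\zeta\in\Omega_{\tM}$ for all $r\ge R$ and $0<\delta\le\delta_0$.
\end{claim}
\noindent\emph{Proof of Claim:}
Shrinking the size $\epsilon$ of the blow-up does not change $\Omega_{\tM}$, by the proof of Theorem~\ref{thm:strong}(I). Put $\widetilde H=H+\epsilon\zeta$. Take $\epsilon$ so small that, for fixed points $x$ and $y$, the inequality $\widetilde H(x)<\widetilde H(y)$ implies $H(x)\le H(y)$. We have
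\[rH+\delta_0\zeta=(\delta_0/\epsilon)\widetilde H+(r-\delta_0/\epsilon)H.\]
If $\delta_0$ is large and $r\ge\delta_0/\epsilon$, this element lies in the set of Lemma~\ref{lem:far} for $\tM$, and hence in $\Omega_{\tM}$.

By Claim~\ref{cl:infty} and compactness, $G$ is admissible on $[R,\infty]\times[0,\delta_0]$ for some $R$. The elements in the statement thus form a connected subset of $\Omega$ that meets $\Omega_{\tM}$.\qed

Suppose that $M$ and $Z$ are strongly Hodge--Riemann, and let $r_0>0$. By Claim~\ref{cl:zero} and compactness, $G$ is admissible on $[r_0,\infty]\times[0,\delta_1]$ for some $\delta_1>0$. By Claim~\ref{cl:strip} and connectedness, $r_0H+\delta\zeta\in\Omega_{\tM}$ for all small $\delta>0$. Hence $0\in\overline{\Omega_{\tM}}$, and Theorem~\ref{thm:strong}(I) applies.

Conversely, suppose that $\tM$ is strongly Hodge--Riemann. Then so are the blow-ups of all smaller sizes. Thus $rH+\delta\zeta\in\Omega$ whenever $0<\delta<\epsilon r$. So $\log|\Delta(r,\delta)|$ is concave in $r\in(\delta/\epsilon,\infty)$. Let $\delta\to0$. The analytic function $\Delta(r,0)$ is nonzero for large $r$, so by Lemma~\ref{lem:limit} it has no zeros. Hence $G(r,0)$ is admissible for all $r>0$, and we conclude by Claim~\ref{cl:zero}.
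\end{proof}

Call two circle spaces {\bf equivariantly birational} if they are joined by a finite chain of circle spaces in which each step is an equivariant symplectomorphism, a path of invariant symplectic forms, an equivariant blow-up, or the inverse of one. Theorems~\ref{thm:strong} and~\ref{thm:blowup} show that the strong Hodge--Riemann property passes along such a chain, provided that it holds for each center that is blown up. Nothing is required of the centers of the blow-downs.

\begin{corollary}\label{cor:eight}
For circle spaces of dimension at most eight, the strong Hodge--Riemann property is an equivariant birational invariant. In particular, such a space satisfies hard Lefschetz and the Hodge--Riemann relations if it is equivariantly birational to one with an invariant K\"ahler structure.
\end{corollary}
\begin{proof}
Every center is a circle space of dimension at most four. It therefore has an invariant K\"ahler structure compatible with its symplectic form; in dimension four this is a theorem of Karshon \cite{Karshon}. By Theorem~\ref{thm:strong}(III), every center is strongly Hodge--Riemann.
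\end{proof}

\end{document}
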